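# INTEGRAL REPRESENTATION FOR A CLASS OF NON-CONVEX LOCAL FUNCTIONALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lower semicontinuous local functionals $F(u,A)$, with values in $[0,+\infty]$, on a Sobolev space of vector valued functions. Under an estimate on the cost of joining two functions by a cut-off, and with no convexity assumption, we prove that
$F(u,A)=\int_A g(x,u,Du)\,dx+\int_A f(x,u)\,d\mu+\nu(A)$,
where $\mu$ vanishes on sets of capacity zero. This contains the theorem of Dal Maso, Defranceschi and Vitali on $C^1$-convex functionals. It also describes the limits of problems with arbitrary convex obstacles and arbitrary energies of growth $p$.

## Introduction

The purpose of this paper is to remove convexity from the integral representation theory of the local functionals generated by vector valued obstacle problems, and to allow these functionals to depend on the gradient.

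Let $\Omega\subseteq\mathbf R^n$ be open, let $\mathcal A(\Omega)$ be the family of its open subsets, and let $1<p<+\infty$. We deal with functionals $F\colon W^{1,p}(\Omega,\mathbf R^m)\times\mathcal A(\Omega)\to[0,+\infty]$ such that:

(i) (lower semicontinuity) each $F(\cdot,A)$ is lower semicontinuous in the strong topology;

(ii) (measure property) each $F(u,\cdot)$ is the restriction of a Borel measure;

(iii) (locality property) $F(u,A)$ depends only on the restriction of $u$ to $A$.

Dal Maso, Defranceschi and Vitali ([14], Theorem 6.5) assume in addition that $F$ is $C^1$-convex. This means that $F(\cdot,A)$ is convex and that
$$F(w,A)\le F(u,A)+F(v,A),\qquad w=\varphi u+(1-\varphi)v,\tag{0.1}$$
for all smooth $\varphi$ with values in $[0,1]$. They conclude that
$$F(u,A)=\int_A f(x,u(x))\,d\mu+\nu(A),\tag{0.2}$$
with $f(x,\cdot)$ convex and lower semicontinuous. Their motivation is the asymptotic behaviour of the problems
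$$\min\Big\{\int_\Omega L_h(x,u,Du)\,dx:\ u(x)\in K_h(x)\ \text{ for q.e. }x\in A\Big\},\tag{0.3}$$
where the sets $K_h(x)$ are convex and the energy is quadratic in $Du$ (see [16]). For a general energy, the limit of (0.3) need not be convex.

Here we drop the convexity of $F$ and replace (0.1) by the much weaker condition

(iv) (joining estimate) for some constant $M$ and some Radon measure $\lambda$,
$$F(w,A)\le M\Big[F(u,A)+F(v,A)+\lambda(A)+\int_A\big(|u|^p+|v|^p+|Du|^p+|Dv|^p+|Dw|^p\big)dx\Big].$$

Our main result (Theorem 6.1) states that (i)–(iv) imply
$$F(u,A)=\int_A g(x,u,Du)\,dx+\int_A f(x,u)\,d\mu+\nu(A)\tag{0.4}$$
for all $u$ and $A$, including those for which $F(u,A)=+\infty$. The functions $g$ and $f$ are Borel, and $\mu$ is finite and absolutely continuous with respect to capacity.

If (iv) holds without the integral term and $F$ is sequentially weakly lower semicontinuous, we obtain (0.2). Thus convexity can be replaced in [14] by one of its consequences, weak lower semicontinuity. We also determine exactly when $f(x,\cdot)$ can be chosen lower semicontinuous. For convex $F$ the integrands can be chosen convex and lower semicontinuous, so the theorem of [14] is a particular case.

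Examples 6.2–6.4 show that the gradient term may be present even under (0.1), that a lower semicontinuous $f$ may not exist, and that (0.4) may fail if the exponent of $|Dw|$ in (iv) is increased. Condition (iv) forces the effective domain of $F$ to be convex, so non-convex obstacles are not covered.

For $m=1$, formulas like (0.2) go back to [5] and [15] in the convex case and to [11] in the monotone case. For non-convex functionals depending on the gradient we refer to [9], [2], [6], [19], and to [4] for some integrands taking the value $+\infty$. On Sobolev spaces these results produce integrals with respect to the Lebesgue measure. Non-quadratic vector problems with small constraint sets are treated in [3] and [8] for periodic geometries, and in [10] for monotone systems with Dirichlet conditions on arbitrary sets. We know of no earlier result that covers non-convex energies together with arbitrary convex obstacles.

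As in [14], we use the approximation results of [13], and we begin by extending locality to Borel sets (Section 2). The remaining arguments of [14] depend on convexity and are replaced by two different steps. In Section 3 we describe the effective domain of $F$ and find one measure $\mu$ controlling all the measures $F(u,\cdot)-\nu$. In Section 5 we define the integrand through minimum problems on small cubes, an idea borrowed from the global method of [7] and [6]. The main difficulty is that $\mu$ has no scaling properties. We overcome it in Section 4 by measuring the oscillation of Sobolev functions with the dyadic potential of Hedberg and Wolff [20]. The proof is completed in Section 6, and Section 7 contains the application to (0.3).

## 1. Notation and preliminaries

We write $p'=p/(p-1)$, $|B|=\mathcal L^n(B)$ for the Lebesgue measure, and $(w)_B$ for the Lebesgue mean of $w$ on $B$. The symbols co, cl, ri denote convex hull, closure and relative interior. The constant $C$ may change from line to line.

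*Capacity.* We use the capacity associated with the norm of $W^{1,p}(\mathbf R^n)$, and "q.e." means outside a set of capacity zero. A Borel measure is called *diffuse* if it vanishes on such sets. Sobolev functions are identified with Borel quasi continuous representatives. The following facts are standard (see [1], [22]).

- Quasi every point is a Lebesgue point of a Sobolev function, and a strongly convergent sequence has a subsequence converging q.e.
- We have $Du=Dv$ a.e. on $\{u=v\}$.
- Every Borel set of positive capacity carries a non-zero finite diffuse measure.
- Every finite Borel measure is diffuse outside a suitable Borel set of capacity zero.

*Truncations.* Let $V$ be an open ball, and let $X$ be the space of functions in $W^{1,p}(\mathbf R^n,\mathbf R^m)$ which vanish a.e. outside $V$. For $s\ge0$, let $T(s,\xi)$ be the projection of $\xi\in\mathbf R^m$ onto the closed ball with centre $0$ and radius $s$. The map $T$ is Lipschitz. If $z\in X$ and $0\le\sigma\in W^{1,p}_{\rm loc}(\mathbf R^n)$, then $T(\sigma,z)\in X$. Differentiating separately on $\{|z|\le\sigma\}$ and $\{|z|>\sigma\}$ gives
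$$|T(\sigma,z)|\le\sigma,\qquad |D(T(\sigma,z))|\le|D\sigma|+\min\{1,\sigma/|z|\}\,|Dz|\quad\text{a.e.},\tag{1.1}$$
where the last term is $0$ on $\{z=0\}$. Moreover, $T(s,z)\to z$ in $X$ as $s\to+\infty$.

*$C^1$-convex sets.* A set $\mathcal C\subseteq X$ is *$C^1$-convex* if it contains every finite sum $\sum\varphi_iw_i$ with $w_i\in\mathcal C$, $0\le\varphi_i\in C^1(\mathbf R^n)$ and $\sum\varphi_i=1$. We need four results of [13]. They are recalled in [14] in Corollary 1.4, the proof of Proposition 2.9, Lemma 4.5, and the proof of Lemma 5.3, respectively.

**Theorem 1.1.** *(a) For every $k$ there is a Lipschitz map $P_k\colon(\mathbf R^m)^{k+1}\to\mathbf R^m$ such that $P_k(\xi;\xi_1,\dots,\xi_k)\in{\rm co}\{\xi_1,\dots,\xi_k\}$ and $|P_k(\xi;\xi_1,\dots,\xi_k)-\xi|\le\sqrt3\,{\rm dist}(\xi,{\rm co}\{\xi_1,\dots,\xi_k\})$.*

*(b) If $u,w_1,\dots,w_k\in X\cap L^\infty$ and $u\in{\rm co}\{w_1,\dots,w_k\}$ a.e., then $u$ is a strong limit of convex combinations of $w_1,\dots,w_k$ with smooth coefficients.*

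*(c) If $u,w_k\in X\cap L^\infty$ and $w_k\to u$ in $L^\infty$, then there are $v_k\in X$, with $v_k\in{\rm co}\{w_1,\dots,w_k\}$ a.e., which converge strongly to $u$.*

*(d) If $u\in X$ and $s>0$, then $T(s,u)$ is a weak limit of functions $\varphi_hu$, with $\varphi_h$ smooth and $0\le\varphi_h\le1$.*

We use them only through the following consequence, which is a form of the characterization given in [13].

**Corollary 1.2.** *Let $(w_i)$ be a sequence in a $C^1$-convex set $\mathcal C\subseteq X$. If $u\in X$ and $u(x)\in{\rm cl\,co}\{w_i(x):i\in\mathbf N\}$ q.e., then $u$ belongs to the closure of $\mathcal C$.*

*Proof.* We may assume that $\mathcal C$ is closed and that $w_1=0$. By (d), $T(k,w_i)\in\mathcal C$ for all $k$ and $i$. Replacing $(w_i)$ by this family and $u$ by $T(s,u)$, we may suppose that each function is bounded.

Choose an open set $O$ of small capacity outside which all the functions are continuous and the inclusion holds everywhere. Let $\psi$ be its capacitary potential. By (a) and Dini's theorem, $(1-\psi)P_k(u;w_1,\dots,w_k)\to(1-\psi)u$ in $L^\infty$. The approximating functions take values in ${\rm co}\{w_1,\dots,w_k\}$, so (c) and (b) give $(1-\psi)u\in\mathcal C$. Finally, $(1-\psi)u\to u$ as the capacity of $O$ tends to $0$. ∎

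## 2. A class of non-convex functionals: preliminary properties

A parameter $\kappa$ allows us to treat (iv) with and without the integral term at the same time.

**Definition 2.1.** Let $\kappa\in\{0,1\}$. A functional $F$ satisfying (i)–(iii) belongs to $\mathcal F_\kappa$ if there are $M\ge1$ and a positive Radon measure $\lambda$ on $\Omega$ with the following property. Setting
$$E(u,A)=F(u,A)+\lambda(A)+\kappa\int_A(|u|^p+|Du|^p)\,dx,$$
we have
$$F(w,A)\le M\Big[E(u,A)+E(v,A)+\kappa\int_A|Dw|^p dx\Big]\tag{2.1}$$
whenever $A\in\mathcal A(\Omega)$, $u,v\in W^{1,p}(\Omega,\mathbf R^m)$, and $w=\varphi u+(1-\varphi)v$ with $\varphi\in C^1_0(\Omega)$, $0\le\varphi\le1$.

**Example 2.2.** The functionals of [14] belong to $\mathcal F_0$, with $M=1$ and $\lambda=0$. The class $\mathcal F_1$ contains $\mathcal F_0$ and is closed under sums. It also contains every $F$ satisfying (i)–(iii) and $F(u,A)\le\lambda(A)+C\int_A(|u|^p+|Du|^p)\,dx$.

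Until the end of Section 5 we fix $F\in\mathcal F_\kappa$ and two balls $U\subset\subset V\subset\subset\Omega$. We assume that
$$\mathcal D=\{u\in X:F(u,U)<+\infty\}\neq\emptyset .$$
For $u\in\mathcal D$, the set functions $F(u,\cdot)$ and $E(u,\cdot)$ extend uniquely to finite, hence regular, Borel measures on $U$.

**Lemma 2.3.** *Let $u,v\in\mathcal D$, and let $w\in X$ satisfy $w\in{\rm co}\{u,v\}$ q.e. Then $w\in\mathcal D$, and (2.1) holds on every Borel set $B\subseteq U$. In particular,*
$$E(w,B)\le(M+1)\Big[E(u,B)+E(v,B)+\kappa\int_B|Dw|^pdx\Big].\tag{2.2}$$

*Proof.* By Corollary 1.2, $w$ is a strong limit of functions $\varphi u+(1-\varphi)v$ with $0\le\varphi\le1$. We can take $\varphi\in C_0^1(\Omega)$, since $u$ and $v$ vanish outside $V$. Property (i) gives (2.1) on open sets, and outer regularity gives it on Borel sets. For (2.2) use $|w|^p\le|u|^p+|v|^p$. ∎

The next result extends Proposition 2.6 of [14].

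**Proposition 2.4.** *Let $u,v\in\mathcal D$. If $u=v$ q.e. on a Borel set $B\subseteq U$, then $F(u,B)=F(v,B)$ and $E(u,B)=E(v,B)$.*

*Proof.* Put $z=v-u$. Choose open sets $O_h$ such that $z$ is continuous on the complement of $O_h$ and vanishes on $B\setminus O_h$. Take their capacity so small that there are $\psi_h\ge0$ with $\psi_h\ge1$ a.e. on $O_h$ and $\|\psi_h\|_{W^{1,p}}\le h^{-2}$. Then
$$\sigma_h=\tfrac1h+h\psi_h+(|z|-h)^+\to0\quad\text{in }W^{1,p}(V).$$
Moreover, $\sigma_h\ge|z|$ a.e. on the open set $O_h\cup\{|z|<1/h\}$, which contains $B$.

Hence $u_h=u+T(\sigma_h,z)$ equals $v$ near $B$, and $u_h\to u$ in $X$ by (1.1) and dominated convergence. If $A$ is open and $B\subseteq A\subseteq U$, then (i), (iii) and Lemma 2.3 give
$$F(u,B)\le\liminf_{h\to\infty}F(u_h,A)\le F(v,B)+M\Big[E(u,A\setminus B)+E(v,A\setminus B)+\kappa\int_{A\setminus B}|Du|^pdx\Big].$$
By outer regularity $F(u,B)\le F(v,B)$. We conclude by symmetry. ∎

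Fix $u_1\in\mathcal D$ and a Borel set $Z\subseteq U$ of capacity zero outside which $F(u_1,\cdot)+\lambda$ is diffuse on $U$. Define $\nu(B)=F(u_1,B\cap Z)$. By Proposition 2.4, for every $u\in\mathcal D$,
$$F(u,B\cap Z)=\nu(B),\qquad F(u,\cdot)\ \text{is diffuse on }U\setminus Z.\tag{2.3}$$

We now pass from segments to simplices. A plain iteration of (2.2) is not enough, because the gradients of the intermediate functions have to be controlled.

**Proposition 2.5.** *Let $v,v_0,\dots,v_d\in\mathcal D$, and let $B\subseteq U$ be a Borel set. Assume that for every $x\in B$ the points $v_0(x),\dots,v_d(x)$ are affinely independent and $v(x)\in{\rm ri\,co}\{v_0(x),\dots,v_d(x)\}$. Then*
$$E(v,B)\le C\Big[\sum_{i=0}^dE(v_i,B)+\kappa\int_B|Dv|^pdx\Big],$$
*where $C$ depends only on $m$, $p$, $M$.*

*Proof.* For $d=0$ this is Proposition 2.4, so let $1\le d\le m$. Put $Y=(v,v_0,\dots,v_d)$, and denote points of $(\mathbf R^m)^{d+2}$ by $y=(\xi,\xi_0,\dots,\xi_d)$. By countable additivity it suffices to find, for each $\bar y\in Y(B)$, a neighbourhood $\mathcal U$ such that the estimate holds on the Borel subsets of $B\cap Y^{-1}(\mathcal U)$.

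Write $\bar\xi=\sum_i\alpha^i\bar\xi_i$, with $\alpha^i>0$ and $\sum_i\alpha^i=1$. Choose $\beta_1,\dots,\beta_d\in\mathbf R^{d+1}$, each with coordinates of sum zero, such that the vectors $b_l(y)=\sum_i\beta_l^i\xi_i$ are orthonormal at $\bar y$. Fix $\varepsilon>0$ such that $\alpha+\sum_lt_l\beta_l$ has non-negative coordinates whenever all $|t_l|\le\varepsilon$.

Near $\bar y$, consider the orthogonal projection of $\xi-\sum_i\alpha^i\xi_i$ onto the span of the $b_l(y)$. Its coordinates in this basis are smooth and vanish at $\bar y$. On a neighbourhood $\mathcal U$ of $\bar y$ they therefore agree with functions $\tau_l\in C_0^\infty$ satisfying $|\tau_l|\le\varepsilon$. We may also assume that
$$\tfrac12|t|\le\Big|\sum_lt_lb_l(y)\Big|\le2|t|\qquad\text{for }y\in\mathcal U,\ t\in\mathbf R^d.\tag{2.4}$$
From now on we suppose that $Y(B)\subseteq\mathcal U$.

For $0\le r\le d$ and signs $s_{r+1},\dots,s_d\in\{-1,1\}$, define
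$$w_{r,s}=\sum_i\alpha^iv_i+\sum_{l\le r}\tau_l(Y)b_l(Y)+\varepsilon\sum_{l>r}s_lb_l(Y)\in X.$$
Each $w_{0,s}$ is a convex combination of the $v_i$ with constant coefficients. For $r\ge1$, each $w_{r,s}$ lies pointwise on the segment joining two of the functions $w_{r-1,s'}$. The single function with $r=d$ equals $v$ on $B$.

Let $R=\max_i|Dv_i|$. The product rule gives
$$\Big|Dw_{r,s}-\sum_{l\le r}b_l(Y)\otimes D(\tau_l(Y))\Big|\le R\quad\text{a.e.}$$
Using this first for $r=d$, and then applying (2.4), we obtain $|Dw_{r,s}|\le R+4(|Dv|+R)$ a.e. on $B$ for all $r$ and $s$. Convex combinations of the $v_i$ with constant coefficients have gradients bounded by $R$. The estimate now follows from Proposition 2.4 and a number of applications of (2.2) bounded in terms of $m$. ∎

## 3. The effective domain

In this section we construct a control measure and give a criterion for the finiteness of $F$.

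By separability we can complete $u_1$ to a sequence $(u_i)$ in $\mathcal D$ such that the pairs $(u_i,F(u_i,U))$ are dense in $\{(u,F(u,U)):u\in\mathcal D\}$. Since $\mathcal D$ is convex, we may assume that $\{u_i\}$ is closed under rational convex combinations. Put $K(x)={\rm cl}\{u_i(x):i\in\mathbf N\}$. The following lemma is a version of Proposition 6.3 of [14], with a shorter proof.

**Lemma 3.1.** *There is a finite diffuse measure $\rho$ on $U$ with the following property. If $u\in X$, $A\subseteq U$ is open, and $u(x)\in K(x)$ $\rho$-a.e. in $A$, then $u(x)\in K(x)$ q.e. in $A$.*

*Proof.* Fix $A$ in a countable base of $U$. For every finite diffuse measure $\sigma$, the set $X_\sigma=\{u\in X:u\in K\ \sigma\text{-a.e. in }A\}$ is closed in $X$. The sets $\{x:u(x)\notin K(x)\}$ are Borel, so $\bigcap_\sigma X_\sigma=\{u\in X:u\in K\text{ q.e. in }A\}$. By the Lindelöf property, countably many $X_\sigma$ have the same intersection. Let $\rho$ be a sum, with small positive weights, of all the measures so selected as $A$ varies in the base. ∎

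Choose $c_i>0$ such that the measure
$$\mu(B)=|B|+\rho(B)+\lambda(B\setminus Z)+\sum_ic_iF(u_i,B\setminus Z)$$
is finite on $U$. It is diffuse by (2.3). Let $\theta$, $a$, $f_i$ be finite non-negative Borel densities, with respect to $\mu$, of the restrictions to $U\setminus Z$ of $\mathcal L^n$, $\lambda$, $F(u_i,\cdot)$.

The set $S=\{x\in U:\theta(x)=0\}$ is Lebesgue negligible, and $\mu=\theta^{-1}\mathcal L^n$ on $U\setminus S$. *We always choose Borel representatives of gradients which vanish on $S$.* With this convention $Du$ is determined $\mu$-a.e.

Put $Ju=(u,Du)$ if $\kappa=1$, and $Ju=u$ if $\kappa=0$. Define
$$\Lambda(x,y)=\sup_{k\in\mathbf N}\ \inf\{f_i(x):|Ju_i(x)-y|<1/k\},\tag{3.1}$$
with $\inf\emptyset=+\infty$. The function $\Lambda$ is Borel, and it is lower semicontinuous in $y$.

**Lemma 3.2.** *If $u\in\mathcal D$, then $\int_B\Lambda(x,Ju)\,d\mu\le F(u,B)$ for every Borel set $B\subseteq U\setminus Z$.*

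*Proof.* Choose $(i_k)$ such that $u_{i_k}\to u$ in $X$, $F(u_{i_k},U)\to F(u,U)$, and $Ju_{i_k}\to Ju$ $\mu$-a.e. Then $\Lambda(x,Ju)\le\liminf_kf_{i_k}$ $\mu$-a.e. If $B$ is compact, property (i) on $U\setminus B$ gives $\limsup_kF(u_{i_k},B)\le F(u,B)$, and Fatou's lemma applies. The general case follows by inner regularity. ∎

**Theorem 3.3.** *Let $u\in X$ and let $A\subseteq U$ be open. If $\int_A\Lambda(x,Ju)\,d\mu<+\infty$, then $F(u,A)<+\infty$. Moreover, for every $u\in\mathcal D$ there is $f_u\in L^1(U,\mu)$, with $f_u\ge\Lambda(\cdot,Ju)$ $\mu$-a.e., such that*
$$F(u,B)=\int_Bf_u\,d\mu+\nu(B)\qquad\text{for every Borel set }B\subseteq U.\tag{3.2}$$

*Proof. Step 1.* On $U\setminus Z$ the measure $E(u_i,\cdot)$ has density $e_i=f_i+a+\kappa\theta(|u_i|^p+|Du_i|^p)$. By assumption, the function
$$\gamma_0=1+\Lambda(\cdot,Ju)+a+\kappa\theta(|u|^p+|Du|^p)$$
belongs to $L^1(A,\mu)$. Let $B_i=\{x\in A:e_i(x)\le\gamma_0(x)\}$. We claim that
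$$u(x)\in{\rm cl}\{u_i(x):i\text{ such that }x\in B_i\}\qquad\text{for q.e. }x\in A.\tag{3.3}$$
Where $\gamma_0$ is finite, this follows from (3.1). In particular $u\in K$ $\mu$-a.e. in $A$, hence q.e. in $A$ by Lemma 3.1. A point where $\gamma_0=+\infty$ belongs to every $B_i$, so (3.3) holds at quasi every such point too.

Choose open sets $O_i$ with $B_i\subseteq O_i\subseteq A$ and $\int_{O_i\setminus B_i}e_i\,d\mu<2^{-i}$. Then
$$\gamma=\gamma_0+e_1+\sum_ie_i1_{O_i\setminus B_i}\in L^1(A,\mu).$$
We have $e_1\le\gamma$ on $A$ and $e_i\le\gamma$ on $O_i$.

*Step 2.* Let $\mathcal C$ be the set of all functions
$$v=u_1+\sum_{i=2}^k\varphi_i(u_i-u_1),\qquad 0\le\varphi_i\in C_0^1(O_i),\quad\sum_{i=2}^k\varphi_i<1,$$
with $k$ arbitrary. This set is $C^1$-convex. Since the coefficient of $u_1$ is bounded away from zero, repeated use of Lemma 2.3 shows that $\mathcal C\subseteq\mathcal D$.

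For $v\in\mathcal C$ and $x\in A$ we have $v(x)\in{\rm co}\{u_i(x):i\le k,\ e_i(x)\le\gamma(x)\}$. By Carathéodory's theorem, $A\setminus Z$ splits into finitely many Borel sets on each of which Proposition 2.5 applies, with at most $m+1$ vertices $u_i$, all satisfying $e_i\le\gamma$ there. Together with (2.3), this gives
$$F(v,A')\le\nu(A')+C\int_{A'}\gamma\,d\mu+C\kappa\int_{A'}|Dv|^pdx\tag{3.4}$$
for every open $A'\subseteq A$, with $C$ independent of $v$.

*Step 3.* Let $A'\subset\subset A$, and take $\chi\in C^1_0(A)$ with $0\le\chi\le1$ and $\chi=1$ on $A'$. Choose $\varphi_{i,k}\in C_0^1(O_i)$ with $0\le\varphi_{i,k}<1$ and $\varphi_{i,k}\to1$ pointwise on $O_i$ as $k\to\infty$. Consider $u_1$ and the functions $u_1+\varphi_{i,k}(u_i-u_1)$, which belong to $\mathcal C$. By (3.3), the closed convex hull of their values contains $u_1+\chi(u-u_1)$ q.e.

By Corollary 1.2, $u_1+\chi(u-u_1)$ is in the closure of $\mathcal C$. Properties (i) and (iii) then give (3.4) for $v=u$ and every $A'\subset\subset A$, hence for every open $A'\subseteq A$. In particular $F(u,A)<+\infty$.

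If $u\in\mathcal D$, Lemma 3.2 allows us to take $A=U$. By outer regularity, (3.4) with $v=u$ extends to Borel sets, so $F(u,\cdot)\ll\mu$ on $U\setminus Z$. Now (3.2) follows from (2.3), and the lower bound for $f_u$ follows from Lemma 3.2. ∎

## 4. Auxiliary lemmas

The results of this section concern only the measure $\mu$, which we extend by zero outside $U$.

Let $\ell_j=2^{-j}$ for $j\ge0$. Given $\tau\in[0,1[^n$, let $\mathcal Q_j$ be the family of cubes $\tau+\ell_j(k+[0,1[^n)$, $k\in\mathbf Z^n$. For $Q\in\mathcal Q_j$ and $0<\delta<1/2$, let $Q^\delta$ be the concentric closed cube of side $(1-2\delta)\ell_j$. Put $L_{j,\delta}=\bigcup_{Q\in\mathcal Q_j}(Q\setminus Q^\delta)$.

**Lemma 4.1.** *For almost every $\tau$ we have $\displaystyle\lim_{\delta\to0^+}\liminf_{j\to\infty}\mu(L_{j,\delta})=0$.*

*Proof.* By Fubini's theorem, $\int\mu(L_{j,\delta})\,d\tau\le2n\delta\mu(U)$. By Fatou's lemma the same bound holds for the integral of the lower limit, which is monotone in $\delta$. ∎

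We fix such a $\tau$. We denote by $Q_j(x)$ the cube of $\mathcal Q_j$ containing $x$, and by $x_Q$ and $\ell_Q$ the centre and side of a cube $Q$. By the martingale convergence theorem, for every $\gamma\in L^1(\mu)$,
$$\frac1{\mu(Q_j(x))}\int_{Q_j(x)}|\gamma-\gamma(x)|\,d\mu\to0\qquad\text{for $\mu$-a.e. }x.\tag{4.1}$$
For every $w\in X$ we also have
$$\frac1{\mu(Q_j(x))}\int_{Q_j(x)}|Dw(y)-Dw(x)|^pdy\to0\qquad\text{for $\mu$-a.e. }x.\tag{4.2}$$
On $S$ this is (4.1) with $\gamma=\theta|Dw|^p$. On $U\setminus S$ it follows from Lebesgue's theorem, because $\mu\ge\mathcal L^n$ on $U$.

The truncated dyadic Wolff potential of $\mu$ (see [20]) is
$$\mathcal W_j(x)=\sum_{k\ge j}\omega_{Q_k(x)},\qquad\omega_Q=\big(\ell_Q^{\,p-n}\mu(Q)\big)^{1/(p-1)}.$$
Keeping only the first term, we see that
$$\mathcal W_j(x)^{1/p'}\ge\ell_j\qquad\text{if }Q_j(x)\subseteq U.\tag{4.3}$$

The next lemma is a local form of the classical weak capacitary estimate for Wolff potentials (compare [1], Section 6.3).

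**Lemma 4.2.** *Let $Q\in\mathcal Q_j$, $c\ge0$ and $\varepsilon>0$. There is a non-negative $\psi\in W^{1,p}(\mathbf R^n)$ such that $\psi\ge c$ q.e. on $\{x\in Q:\varepsilon\mathcal W_j(x)^{1/p'}\ge c\}$ and*
$$\int_{\mathbf R^n}\big(|D\psi|^p+\ell_j^{-p}\psi^p\big)dx\le C(n,p)\,\varepsilon^p\mu(Q).$$
*In particular, $\mathcal W_0<+\infty$ q.e., and hence $\mu$-a.e.*

*Proof.* We may assume $c>0$. Put $t=(c/\varepsilon)^{p'}$. For each dyadic cube $R\subseteq Q$ define
$$\alpha_R=\min\Big\{t,\sum_{R\subseteq R'\subseteq Q}\omega_{R'}\Big\}-\min\Big\{t,\sum_{R\subsetneq R'\subseteq Q}\omega_{R'}\Big\},$$
where the sums run over dyadic cubes $R'$. Then $0\le\alpha_R\le\omega_R$, and $\sum_R\alpha_R1_R=\min\{t,\mathcal W_j\}$ on $Q$. The function $h=\sup_R\alpha_R\ell_R^{-1}1_R$ satisfies
$$\int h^pdx\le\sum_R\alpha_R^p\ell_R^{\,n-p}\le\sum_R\alpha_R\mu(R)\le t\mu(Q).$$

Let $G_1$ be the Bessel kernel of order one, and put $\psi_0(x)=\ell_j^{1-n}\int G_1((x-y)/\ell_j)h(y)\,dy$. By scaling and the standard properties of Bessel potentials ([1], Sections 1.2 and 6.1), $\psi_0$ is quasi continuous and
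$$\int\big(|D\psi_0|^p+\ell_j^{-p}\psi_0^p\big)dx\le Ct\mu(Q).$$
The kernel $G_1$ is positive and radially decreasing. Near $0$ it is comparable to $|x|^{1-n}$ if $n>1$, and to $\log(1/|x|)$ if $n=1$. Hence the sum of $\ell_R^{1-n}$ over the dyadic cubes $R\subseteq Q$ containing both $x$ and $y$ is at most $C_1\ell_j^{1-n}G_1((x-y)/\ell_j)$, with $C_1=C_1(n)$. For $x\in Q$ it follows that
$$C_1\psi_0(x)\ge\sum_{x\in R\subseteq Q}\ell_R^{1-n}\int_Rh\,dy\ge\min\{t,\mathcal W_j(x)\}.$$
Since $c^pt^{1-p}=\varepsilon^p$, the function $\psi=C_1c\,\psi_0/t$ has the required properties. For the last assertion take $j=0$, $c=1$, and let $\varepsilon\to0$. ∎

The same potential governs the speed at which mean values converge.

**Lemma 4.3.** *Let $w\in X$. For $\mu$-a.e. $x$, with $Q_j=Q_j(x)$,*
$$\lim_{j\to\infty}\frac{|(w)_{Q_j}-w(x)-Dw(x)(x_{Q_j}-x)|}{\mathcal W_j(x)^{1/p'}}=0.$$

*Proof.* By the $L^p$-differentiability of Sobolev functions ([22], Section 3.4), the numerator is $o(\ell_j)$ for a.e. $x$. By (4.3) this proves the assertion on $U\setminus S$. It remains to consider $S$, where $Dw(x)=0$.

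*Step 1.* Put $h=|Dw|$. For a dyadic cube $Q$ with parent $\widehat Q$, set $b_Q=\big((h)_Q-\frac32(h)_{\widehat Q}\big)^+$. By homogeneity and the strict convexity of $s\mapsto s^p$,
$$\big[(s-\tfrac32t)^+\big]^p\le C\big[s^p-t^p-pt^{p-1}(s-t)\big]\qquad\text{for }s,t\ge0.$$
Take $s=(h)_Q$ and $t=(h)_{\widehat Q}$, multiply by $|Q|$, and sum over $Q\in\mathcal Q_k$. The linear terms cancel, so
$$\sum_{Q\in\mathcal Q_k}b_Q^p|Q|\le C\Big[\sum_{Q\in\mathcal Q_k}(h)_Q^p|Q|-\sum_{Q\in\mathcal Q_{k-1}}(h)_Q^p|Q|\Big].$$
Summing over $k\ge1$ and using Jensen's inequality, we get $\sum_Qb_Q^p|Q|\le C\int h^pdx$. Consequently
$$\sum_{k\ge1}\frac{b_{Q_k(x)}^p\,\ell_k^n}{\mu(Q_k(x))}<+\infty\qquad\text{for $\mu$-a.e. }x,\tag{4.4}$$
because this series has finite integral with respect to $\mu$.

*Step 2.* Let $x\in S$ be a Lebesgue point of $w$ at which $\mathcal W_0$ is finite and (4.2) and (4.4) hold. Since $\mu$ is diffuse, $\mu$-a.e. point of $S$ is of this kind.

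Put $a_k=\ell_k(h)_{Q_k}$. Poincaré's inequality gives $|(w)_{Q_j}-w(x)|\le C\sum_{k\ge j}a_k$. Since $a_k\le\frac34a_{k-1}+\ell_kb_{Q_k}$, Hölder's inequality yields
$$\sum_{k\ge j}a_k\le4a_j+4\sum_{k>j}\ell_kb_{Q_k}\le4\bigg[\Big(\frac1{\mu(Q_j)}\int_{Q_j}h^pdy\Big)^{1/p}+\Big(\sum_{k>j}\frac{b_{Q_k}^p\ell_k^n}{\mu(Q_k)}\Big)^{1/p}\bigg]\mathcal W_j(x)^{1/p'}.$$
The expression in square brackets tends to $0$ by (4.2) and (4.4). ∎

## 5. Integral representation on the effective domain

We now show that the density $f_u(x)$ in (3.2) is a Borel function of $x$, $u(x)$ and $Du(x)$.

Let $N\ge0$ be an integer, and let $x\in U$, $\xi\in\mathbf R^m$, $\zeta\in\mathbf R^{mn}$, $t\ge0$. If $\mathcal W_0(x)<+\infty$ and $Q=Q_j(x)\subset\subset U$, define
$$\begin{aligned}d_j^N(x,\xi,\zeta,t)=\inf_{w\in\mathcal D}\bigg\{&\frac1{\mu(Q)}\int_Q(f_w-t)^+d\mu+\frac1{\mu(Q)}\int_Q\big[(|Dw-\zeta|-N)^+\big]^pdy\\&+\frac{\big(|(w)_Q-\xi-\zeta(x_Q-x)|-N\ell_j\big)^+}{\mathcal W_j(x)^{1/p'}}\bigg\}.\end{aligned}\tag{5.1}$$
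Otherwise put $d_j^N=1$. On each cube, (5.1) is an infimum of continuous functions of $x$, $\xi$, $\zeta$, $t$ and the number $\mathcal W_j(x)^{-1/p'}$. It is therefore Borel. So are the functions
$$\Phi_N(x,\xi,\zeta)=\inf\{t\in\mathbf Q,\ t>0:\lim_{j\to\infty}d_j^N(x,\xi,\zeta,t)=0\},\qquad\Phi_\infty(x,\xi)=\inf_N\Phi_N(x,\xi,\zeta).$$
The last infimum does not depend on $\zeta$, because $\Phi_{N'}(x,\xi,\zeta')\le\Phi_N(x,\xi,\zeta)$ whenever $N'\ge N+\sqrt n\,|\zeta-\zeta'|$.

**Theorem 5.1.** *Let $u\in\mathcal D$. Then:*

*(a) $f_u(x)=\Phi_0(x,u(x),Du(x))$ for $\mu$-a.e. $x$;*

*(b) if $\kappa=0$ and $F(\cdot,U)$ is sequentially weakly lower semicontinuous, then $f_u(x)=\Phi_\infty(x,u(x))$ for $\mu$-a.e. $x$.*

*Proof.* Take $w=u$ and $t>f_u(x)$ in (5.1). By (4.1), (4.2) and Lemma 4.3, we get $\Phi_N(x,u,Du)\le f_u$ $\mu$-a.e. for every $N$. Suppose that this inequality is strict on a set of positive measure, with $N=0$ in case (a) and for some $N$ in case (b). In both cases $\kappa N=0$. We shall contradict the lower semicontinuity of $F(\cdot,U)$.

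*Step 1.* By Egorov's theorem and inner regularity, there are $t,\eta>0$ and a compact set $B\subseteq U\setminus Z$, with $\mu(B)>0$, such that:

- $f_u\ge t+\eta$ on $B$, and $\mathcal W_0$ is bounded on $B$;
- $d_j^N(x,u(x),Du(x),t)\to0$ uniformly on $B$;
- the limits in (4.2) and Lemma 4.3, for $w=u$, are uniform on $B$.

Hence there are numbers $\varepsilon_j\in\,]0,1]$, tending to $0$, with the following property. For $j$ large and every $x\in B$ there is $w\in\mathcal D$ such that, with $Q=Q_j(x)\subset\subset U$ and $z=w-u$,
$$\int_Q(f_w-t)^+d\mu\le\varepsilon_j\mu(Q),\qquad\int_Q\big[(|Dz|-N)^+\big]^pdy\le\varepsilon_j^p\mu(Q),\tag{5.2}$$
and such that the number $c(w)=(|(z)_Q|-N\ell_j)^+$ is at most $\varepsilon_j\mathcal W_j(x)^{1/p'}$.

Let $\mathcal P_j$ be the finite family of cubes of $\mathcal Q_j$ which meet $B$. For $Q\in\mathcal P_j$, consider all $w\in\mathcal D$ satisfying (5.2). Choose one of them, $w^Q$, for which $c(w)$ exceeds its infimum by less than $\varepsilon_j\ell_j$. By (4.3),
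$$c(w^Q)\le2\varepsilon_j\mathcal W_j(x)^{1/p'}\qquad\text{for every }x\in B\cap Q.\tag{5.3}$$
Put $z^Q=w^Q-u$.

*Step 2.* Fix $0<\delta<1/2$. For $Q\in\mathcal P_j$, let $\psi^Q$ be given by Lemma 4.2 with $c=c(w^Q)$ and $\varepsilon=2\varepsilon_j$. Let $\chi^Q\in C_0^1({\rm int}\,Q)$ satisfy $0\le\chi^Q\le1$, $\chi^Q=1$ on $Q^\delta$, and $|D\chi^Q|\le C/(\delta\ell_j)$. Define
$$\sigma^Q=\chi^Q\big(|z^Q-(z^Q)_Q|+N\ell_j+\psi^Q\big),\qquad y^Q=T(\sigma^Q,z^Q),\qquad v_j=u+\sum_{Q\in\mathcal P_j}y^Q.$$
By (5.3), $\sigma^Q\ge|z^Q|$ q.e. on $B\cap Q^\delta$. Therefore
$$v_j=w^Q\qquad\text{q.e. on }B\cap Q^\delta.\tag{5.4}$$

Since $|Q|\le\mu(Q)$, (5.2) gives $\int_Q|Dz^Q|^pdx\le C(N^p+\varepsilon_j^p)\mu(Q)$. By Poincaré's inequality, Lemma 4.2 and (1.1),
$$\int_Q\big(|Dy^Q|^p+\ell_j^{-p}|y^Q|^p\big)dx\le C\delta^{-p}(N^p+\varepsilon_j^p)\mu(Q).\tag{5.5}$$
Thus, for fixed $\delta$, $(v_j)$ converges to $u$ weakly in $X$, and strongly if $N=0$.

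By Lemma 2.3, $u+y^Q\in\mathcal D$. The ball $U$ is covered by finitely many open sets on each of which $v_j$ coincides with $u$ or with some $u+y^Q$. Hence $v_j\in\mathcal D$.

*Step 3.* We estimate $F(v_j,U)$. Below, $C$ is independent of $j$, $Q$ and $\delta$, while $C_\delta$ is independent of $j$ and $Q$. By (5.4), Proposition 2.4 and (5.2),
$$F(v_j,B\cap Q^\delta)\le t\mu(B\cap Q^\delta)+\varepsilon_j\mu(Q)\le F(u,B\cap Q^\delta)-\eta\mu(B\cap Q^\delta)+\varepsilon_j\mu(Q).$$

Let $R^Q=Q\setminus((B\cap Q^\delta)\cup Z)$. By (5.2), $F(w^Q,R^Q)\le t\mu(R^Q)+\varepsilon_j\mu(Q)$. If $\kappa=1$, then $N=0$. In that case (5.2), (5.3), (5.5), Poincaré's inequality and the boundedness of $\mathcal W_0$ on $B$ give
$$\int_Q\big(|z^Q|^p+|Dz^Q|^p+|Dy^Q|^p\big)dx\le C_\delta\varepsilon_j^p\mu(Q).$$
For both values of $\kappa$, Lemma 2.3 now yields
$$F(v_j,R^Q)\le C\big[E(u,R^Q)+\mu(R^Q)\big]+C_\delta\varepsilon_j\mu(Q).$$

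On $Z$, and outside the union $P_j$ of the cubes of $\mathcal P_j$, the measures $F(v_j,\cdot)$ and $F(u,\cdot)$ agree by Proposition 2.4. Put $R_j=\bigcup_QR^Q$. This set contains the part of $B$ not covered by the cubes $Q^\delta$. Summing the estimates, we obtain
$$F(v_j,U)\le F(u,U)-\eta\mu(B)+C\big[E(u,R_j)+\mu(R_j)\big]+C_\delta\varepsilon_j.\tag{5.6}$$

*Step 4.* We have $E(u,\cdot)\ll\mu$ on $U\setminus Z$. Hence there is $\beta>0$, independent of $j$ and $\delta$, such that $\mu(R_j)<\beta$ implies $C[E(u,R_j)+\mu(R_j)]<\eta\mu(B)/2$.

Now $R_j\subseteq(P_j\setminus B)\cup L_{j,\delta}$, and $\mu(P_j\setminus B)\to0$ because $B$ is compact. By Lemma 4.1 we can fix $\delta$ so that $\mu(R_j)<\beta$ for infinitely many $j$. Then (5.6) gives
$$\liminf_{j\to\infty}F(v_j,U)\le F(u,U)-\tfrac12\eta\mu(B).$$
This contradicts strong lower semicontinuity in case (a), and weak lower semicontinuity in case (b). ∎

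In two cases the lower semicontinuous function $\Lambda$ is itself an integrand for $F$.

**Proposition 5.2.** *Assume one of the following conditions:*

*(a) $F(\cdot,A)$ is convex for every open set $A$;*

*(b) $\kappa=0$, and $F(\cdot,U)$ is lower semicontinuous with respect to uniform convergence.*

*Then $f_u=\Lambda(\cdot,Ju)$ $\mu$-a.e. for every $u\in\mathcal D$. In case (a), $\Lambda(x,\cdot)$ is convex for $\mu$-a.e. $x$.*

*Proof.* By Theorem 3.3 we already know that $\Lambda(\cdot,Ju)\le f_u$.

Case (a). Put $\Phi=\Phi_0$ if $\kappa=1$, and $\Phi=\Phi_\infty$ if $\kappa=0$. Convexity and (i) imply weak lower semicontinuity, so Theorem 5.1 gives $f_w=\Phi(\cdot,Jw)$ $\mu$-a.e. for each $w\in\mathcal D$. By (3.2), the map $w\mapsto f_w$ is convex for the order of $L^1(U,\mu)$. The expression in braces in (5.1) is therefore jointly convex in $(w,\xi,\zeta,t)$. It is also non-increasing in $t$ and $N$. Hence $\Phi(x,\cdot)$ is convex.

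The epigraph of $\Lambda(x,\cdot)$ is the closure of the set $\{(Ju_i(x),t):i\in\mathbf N,\ t\ge f_i(x)\}$. For $\mu$-a.e. $x$, this set is closed under rational convex combinations and lies in the epigraph of $\Phi(x,\cdot)$. For such $x$, the function $\Lambda(x,\cdot)$ is convex, and by [21], Theorem 6.3 and Lemma 7.3,
$$\Phi(x,\cdot)\le\Lambda(x,\cdot)\qquad\text{on }{\rm ri\,dom}\,\Lambda(x,\cdot).\tag{5.7}$$
The points $Ju_i(x)$ form a dense subset of ${\rm dom}\,\Lambda(x,\cdot)$, so one of them lies in its relative interior.

Fix $u\in\mathcal D$, and put $u_{i,k}=(1-\frac1k)u+\frac1ku_i$. We have $f_{u_{i,k}}\le(1-\frac1k)f_u+\frac1kf_i$, while (i) gives $\liminf_k\int f_{u_{i,k}}d\mu\ge\int f_u\,d\mu$. Thus $f_{u_{i,k}}\to f_u$ in $L^1(U,\mu)$, and $f_u\le\limsup_kf_{u_{i,k}}$ $\mu$-a.e., for every $i$.

Given $x$ outside a $\mu$-negligible set, choose $i$ with $Ju_i(x)\in{\rm ri\,dom}\,\Lambda(x,\cdot)$. Since $Ju(x)\in{\rm dom}\,\Lambda(x,\cdot)$, all the points $Ju_{i,k}(x)$ lie in the relative interior. By (5.7) and convexity,
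$$f_u(x)\le\limsup_{k\to\infty}\Lambda(x,Ju_{i,k}(x))\le\Lambda(x,Ju(x)).$$

Case (b). Suppose that $\Lambda(\cdot,u)<f_u-\eta$ on a Borel set $B\subseteq U\setminus Z$, with $\eta>0$ and $\mu(B)>0$. Given $\varepsilon>0$, the sets $\{x\in B:|u_i-u|<\varepsilon,\ f_i<f_u-\eta\}$ cover $B$. Choose disjoint compact subsets $B_1,\dots,B_k$ of the first $k$ of them, with $\sum_i\mu(B_i)>\mu(B)/2$. Take disjoint open sets $O_i$ with $B_i\subseteq O_i\subseteq U$, and functions $\chi_i\in C_0^1(O_i)$ with $0\le\chi_i\le1$ and $\chi_i=1$ on $B_i$.

The function $v=u+\sum_i\chi_iT(\varepsilon,u_i-u)$ satisfies $|v-u|\le\varepsilon$, and $v=u_i$ on $B_i$. By Lemma 2.3 and Proposition 2.4, $v\in\mathcal D$ and
$$F(v,U)\le F(u,U)-\tfrac12\eta\mu(B)+M\sum_i\big[E(u,O_i\setminus B_i)+E(u_i,O_i\setminus B_i)\big].$$
If the sets $O_i$ are small enough, then $F(v,U)\le F(u,U)-\eta\mu(B)/4$. Since $\varepsilon$ is arbitrary, this contradicts (b). ∎

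## 6. Integral representation on $W^{1,p}(\Omega,\mathbf R^m)$

We can now prove the main result. The additional hypotheses on $F(\cdot,A)$ below are understood to hold for every $A\in\mathcal A(\Omega)$.

**Theorem 6.1.** *Let $\Omega$ be any open subset of $\mathbf R^n$, and let $F\in\mathcal F_1$. There exist a finite positive diffuse measure $\mu$ on $\Omega$, a positive Borel measure $\nu$ on $\Omega$, and Borel functions $g\colon\Omega\times\mathbf R^m\times\mathbf R^{mn}\to[0,+\infty]$ and $f\colon\Omega\times\mathbf R^m\to[0,+\infty]$ such that*
$$F(u,A)=\int_Ag(x,u(x),Du(x))\,dx+\int_Af(x,u(x))\,d\mu+\nu(A)\tag{6.1}$$
*for every $u\in W^{1,p}(\Omega,\mathbf R^m)$ and every $A\in\mathcal A(\Omega)$. Moreover:*

*(a) if $F\in\mathcal F_0$ and $F(\cdot,A)$ is sequentially weakly lower semicontinuous, we can take $g=0$;*

*(b) if $F\in\mathcal F_0$, we can take $g=0$ and $f(x,\cdot)$ lower semicontinuous if and only if $F(\cdot,A)$ is lower semicontinuous with respect to uniform convergence;*

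*(c) if $F(\cdot,A)$ is convex, we can take $g(x,\cdot,\cdot)$ and $f(x,\cdot)$ convex and lower semicontinuous for every $x$, and in addition $g=0$ when $F\in\mathcal F_0$.*

*Proof.* The "only if" part of (b) follows from Fatou's lemma, since an inequality $|u-v|\le\varepsilon$ which holds a.e. also holds q.e. For the other assertions we take $\kappa=0$ when $g=0$ is claimed, and $\kappa=1$ otherwise.

*Step 1.* Let $U$ be as in Section 2, with the measures $\nu$ and $\mu$ of Sections 2 and 3. Define
$$\Psi=\max\{\Phi_0,\Lambda\}\ \text{ in general},\qquad\Psi=\max\{\Phi_\infty,\Lambda\}\ \text{ in case (a)},\qquad\Psi=\Lambda\ \text{ in cases (b), (c)}.$$
In case (c) we set $\Psi(x,\cdot)=0$ on a $\mu$-negligible Borel set outside which $\Lambda(x,\cdot)$ is convex. We claim that
$$F(u,A)=\int_A\Psi(x,Ju)\,d\mu+\nu(A)\tag{6.2}$$
for every $u\in X$ and every open $A\subseteq U$.

For $u\in\mathcal D$ this follows from Theorems 3.3 and 5.1 and Proposition 5.2. Suppose next that $F(u,A)<+\infty$. Given $A'\subset\subset A$, take $\chi\in C_0^1(A)$ with $0\le\chi\le1$ and $\chi=1$ on $A'$. By (ii), (iii) and (2.1), $u_1+\chi(u-u_1)\in\mathcal D$. Hence (6.2) holds on every such $A'$, and so on $A$. Finally, if $F(u,A)=+\infty$, then $\int_A\Lambda(x,Ju)\,d\mu=+\infty$ by Theorem 3.3, and (6.2) holds again.

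By locality, (6.2) extends to every $u\in W^{1,p}(\Omega,\mathbf R^m)$. If $\kappa=0$, it has the form (6.1) with $g=0$. If $\kappa=1$, the integral in (6.2) equals
$$\int_{A\setminus S}\theta^{-1}\Psi(x,u,Du)\,dx+\int_{A\cap S}\Psi(x,u,0)\,d\mu,$$
which is again of the required form.

*Step 2.* Let $\Omega_0$ be the union of all open sets $A$ such that $F(\cdot,A)\not\equiv+\infty$. It is a countable union of balls $U_k$ to which Step 1 applies. Let $g_k,f_k,\mu_k,\nu_k$ be the corresponding data. Let $I_k(u,\cdot)$ be the Borel measure on $U_k$ which they define through the right-hand side of (6.1).

Put $B_k=U_k\setminus\bigcup_{l<k}U_l$. Choose $c_k>0$ such that $\mu=\sum_kc_k\mu_k(\cdot\cap B_k)$ is finite. Set $g=g_k$ and $f=f_k/c_k$ for $x\in B_k$, and $g=f=0$ for $x\notin\Omega_0$. Define $\nu(B)=\sum_k\nu_k(B\cap B_k)$ if $B\subseteq\Omega_0$, and $\nu(B)=+\infty$ otherwise. These definitions preserve the properties required in (a)–(c).

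If $A\not\subseteq\Omega_0$, both sides of (6.1) are infinite. If $A\subseteq\Omega_0$, the right-hand side is $\sum_kI_k(u,A\cap B_k)$, and there are two cases.

Suppose that $F(u,A\cap U_k)<+\infty$ for every $k$. Then $F(u,\cdot)$ and $I_k(u,\cdot)$ agree on the Borel subsets of $A\cap U_k$, and (6.1) follows by summation.

Otherwise, let $k$ be the first index with $F(u,A\cap U_k)=+\infty$. Then $I_k(u,\cdot)$ is infinite on $A\cap U_k$ and finite on the open set $A\cap U_k\cap\bigcup_{l<k}U_l$. Hence $I_k(u,A\cap B_k)=+\infty$, and both sides of (6.1) are infinite. ∎

Theorem 6.5 of [14] is assertion (c) for $F\in\mathcal F_0$ with $M=1$ and $\lambda=0$. The next two examples show what changes without convexity. In both, $n=m=1$, $\Omega=\,]0,1[$, and $|A|\le F(u,A)\le2|A|$, so that (0.1) holds.

**Example 6.2.** The functional $F(u,A)=\int_A(1+\min\{|u'|,1\})\,dx$ belongs to $\mathcal F_0$. Suppose that (6.1) holds with $g=0$. Taking absolutely continuous parts, we find a Borel function $k$ such that, for every $c\in\mathbf R$, $k(x,c)=1$ and $k(x,x+c)=2$ for a.e. $x$. This contradicts Fubini's theorem. Hence weak lower semicontinuity cannot be omitted in (a).

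**Example 6.3.** Let $\psi_k$ be continuous piecewise affine functions with $2^{-k}<\psi_k<2^{1-k}$ and $|\psi_k'|=k$ a.e. Put
$$F(u,A)=2|A|-\sum_{k\ge1}|A\cap\{u=\psi_k\}|.$$
If $u_h\to u$ weakly, then $u_h\to u$ uniformly, so $\limsup_h|A\cap\{u_h=\psi_k\}|\le|A\cap\{u=\psi_k\}|$ for every $k$. Moreover, $\sum_{k\ge N}|\{u_h=\psi_k\}|\le N^{-p}\|u_h'\|_{L^p}^p$. Thus $F$ satisfies the hypotheses of (a).

On the other hand, $\psi_k\to0$ uniformly, while $F(\psi_k,\Omega)=1<2=F(0,\Omega)$. By (b), there is no representation (0.2) with $f(x,\cdot)$ lower semicontinuous. Related phenomena for gradient dependent integrands appear in [17].

The last example uses the classical concentration of the distributional Jacobian.

**Example 6.4.** Let $n=m=2$, $1<p<2$, and let $\Omega$ be the unit disc. Put $v=T(1,u)$. Let $F(u,A)$ be the total variation in $A$, possibly infinite, of the distribution $D_1(v^1D_2v^2)-D_2(v^1D_1v^2)$. This distribution depends continuously on $u$, so (i)–(iii) hold. Moreover, $F(w,A)\le\int_A|Dw|^2dx$ for every $w$.

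We have $F(x/|x|,\cdot)=\pi\delta_0$ and $F(0,\cdot)=0$. Since $\{0\}$ has capacity zero, (6.1) is impossible. Hence the exponent of $|Dw|$ in (2.1) cannot be raised from $p$ to $2$, however close $p$ is to $2$.

## 7. Limits of obstacle problems

We finally show that the joining estimate passes to $\Gamma$-limits. The model case is
$$F_h(u,A)=\begin{cases}\displaystyle\int_AL_h(x,u,Du)\,dx&\text{if }u(x)\in K_h(x)\text{ for q.e. }x\in A,\\[1mm]+\infty&\text{otherwise.}\end{cases}\tag{7.1}$$
Here the $K_h(x)$ are arbitrary convex subsets of $\mathbf R^m$, and the $L_h$ are Borel functions with
$$c_0|\zeta|^p\le L_h(x,\xi,\zeta)\le c_1(1+|\xi|^p+|\zeta|^p),\qquad c_0>0.$$
These functionals satisfy (ii), (iii), and (2.1) with $\kappa=1$, $\lambda=\mathcal L^n$, and $M$ independent of $h$.

We denote by $F'(\cdot,A)$ and $F''(\cdot,A)$ the lower and upper $\Gamma$-limits of $F_h(\cdot,A)$ on $W^{1,p}(\Omega,\mathbf R^m)$, endowed with the metric of $L^p(\Omega,\mathbf R^m)$.

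**Theorem 7.1.** *Let $(F_h)$ satisfy (ii), (iii), and (2.1) with $\kappa=1$ and with $M$ and $\lambda$ independent of $h$. Assume that $F_h(u,A)\ge c_0\int_A|Du|^pdx$, with $c_0>0$. Then there are a subsequence, and $g,f,\mu,\nu$ as in Theorem 6.1, such that*
$$\sup_{A'\subset\subset A}F'(u,A')=\sup_{A'\subset\subset A}F''(u,A')=\int_Ag(x,u,Du)\,dx+\int_Af(x,u)\,d\mu+\nu(A)$$
*for every $u\in W^{1,p}(\Omega,\mathbf R^m)$ and every $A\in\mathcal A(\Omega)$. In particular, this holds for the functionals (7.1).*

*Proof.* By the compactness theorem for increasing functionals ([12], Theorem 16.9), the first equality holds along a subsequence. Call the common value $F(u,A)$. It suffices to prove that $F\in\mathcal F_1$.

Property (i) holds because $\Gamma$-limits are lower semicontinuous. For (iii), let $u=v$ on $A$ and $A'\subset\subset A$. A cut-off between $A'$ and $A$ turns any sequence converging to $u$ into one converging to $v$, without changing it on $A'$. Hence $F'(u,A')=F'(v,A')$.

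The set function $F(u,\cdot)$ is increasing, inner regular, and superadditive on disjoint open sets. By the criterion of De Giorgi and Letta [18], (ii) follows once it is also subadditive. For this it is enough to prove
$$F''(u,A'\cup B)\le F''(u,A)+F''(u,B)\tag{7.2}$$
for open sets $A'\subset\subset A\subset\subset\Omega$ and $B\subset\subset\Omega$.

We use De Giorgi's averaging argument. Assume that the right-hand side of (7.2) is finite, and let $(u_h)$ and $(v_h)$ be recovery sequences for its two terms. Choose open sets $A'=A_0\subset\subset\dots\subset\subset A_k=A$. Take $\varphi_i\in C_0^1(A_i)$ with $0\le\varphi_i\le1$ and $\varphi_i=1$ near $\overline{A_{i-1}}$. Put $w_{h,i}=\varphi_iu_h+(1-\varphi_i)v_h$ and $S_i=B\cap(A_i\setminus\overline{A_{i-1}})$. Then
$$F_h(w_{h,i},A'\cup B)\le F_h(u_h,A)+F_h(v_h,B)+F_h(w_{h,i},S_i).$$
The sets $S_i$ are disjoint subsets of $A\cap B$. By (2.1) and the lower bound on $F_h$, for $h$ large,
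$$\sum_{i=1}^kF_h(w_{h,i},S_i)\le C+C_k\|u_h-v_h\|_{L^p}^p,$$
with $C$ independent of $h$ and $k$. For each $h$ choose the index $i$ giving the smallest term. Letting $h\to\infty$ and then $k\to\infty$, we obtain (7.2).

It remains to check (2.1). Let $w=\varphi u+(1-\varphi)v$ and $A\subset\subset\Omega$. Apply (2.1) for $F_h$ to recovery sequences for $F''(u,A)$ and $F''(v,A)$. Using the lower bound on $F_h$ again, we get
$$F''(w,A)\le C\Big[F''(u,A)+F''(v,A)+\lambda(A)+\int_A\big(|u|^p+|v|^p+|D\varphi|^p|u-v|^p\big)dx\Big],$$
where $C$ depends only on $M$, $c_0$ and $p$. Since $|D\varphi|\,|u-v|\le|Dw|+|Du|+|Dv|$, the functional $F$ satisfies (2.1) with $\kappa=1$ and a larger constant. Theorem 6.1 now applies. ∎
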